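\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}

\title{Optimal simplices in high-dimensional Grassmannian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $\epsilon>0$, we find $n_0,c>0$ such that the simplex bound of Conway, Hardin and Sloane is attained by $n$ subspaces of dimension $r$ in $\R^d$ whenever $\epsilon d\leq r\leq(1-\epsilon)d$ and $n_0\leq n\leq cd^2$.
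This determines the optimal packing distance throughout that range, and the order $d^2$ is best possible.
The proof introduces a notion of approximate simplex, shows that every sufficiently accurate one certifies the existence of an exact one, and builds approximate simplices out of random subspaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gr(r,d)$ denote the Grassmannian space of $r$-dimensional subspaces of $\R^d$.
If two of its members have orthogonal projections $P$ and $Q$, then their \textbf{chordal distance} is $(r-\tr PQ)^{1/2}$.
An \textbf{optimal $n$-code} for $\Gr(r,d)$ is a set $\mathcal{C}$ of $n$ subspaces whose minimum distance $\delta(\mathcal{C})$ is as large as possible.
The search for these codes began in 1996 with Conway, Hardin and Sloane~\cite{conway96}, and it gained further motivation when Kutyniok, Pezeshki, Calderbank and Liu~\cite{kutyniok09} connected it to signal representations that withstand noise and erasures.

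The basic tool for proving optimality is the \textbf{simplex bound}~\cite{conway96}:
\begin{equation}\label{eq:simplex}
\delta(\mathcal{C})^2\leq\frac{r(d-r)}{d}\cdot\frac{n}{n-1}.
\end{equation}
A code that achieves equality is called a \textbf{tight simplex}, or an \textit{equichordal tight fusion frame}.
Equality requires
\begin{equation}\label{eq:gerzon}
n\leq\frac{d(d+1)}{2},
\end{equation}
and one would like to know for which $(d,r,n)$ it actually occurs.
For $r=1$, tight simplices are the real equiangular tight frames, which are scarce because of integrality conditions.
For $r>1$, the numerical experiments in~\cite{conway96} turned up tight simplices for long runs of consecutive values of $n$.
Cohn, Kumar and Minton~\cite{cohn16} explained this with a parameter count.
To leading order, it compares $nr(d-r)$ unknowns with $\binom{n}{2}$ equations, and so it suggests that tight simplices persist until $n$ is about $2r(d-r)$.
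They confirmed many cases with $d\leq8$ by a computer-assisted application of the Newton--Kantorovich theorem.

In higher dimensions, progress has come from algebra and combinatorial design.
Calderbank, Hardin, Rains, Shor and Sloane~\cite{calderbank99} attained \eqref{eq:gerzon} with $r=(d-1)/2$ for infinitely many primes $d$.
Other tight simplices arise from block designs~\cite{zauner99}, from abelian group actions~\cite{fickus23}, and from Radon--Hurwitz theory~\cite{fickus25a}, and these generate further examples through tensor products and complements~\cite{king21,fickus25b}.
Each of these constructions ties $d$, $r$ and $n$ together by arithmetic relations.
The parameter count predicts that no such relations are needed, but to our knowledge, this has not been proved on any range of $(d,r,n)$ of positive density.

In this paper, we confirm this prediction up to a constant factor whenever $r$ is proportional to $d$.
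Explicitly, Theorem~\ref{thm:main} provides an absolute constant $C$ such that for $r\leq d/2$, a tight simplex exists whenever
\begin{equation}\label{eq:range}
\Big(\frac{d}{r}\Big)^C\leq n\leq\Big(\frac{r}{d}\Big)^Cd^2.
\end{equation}
This determines the optimal distance for a positive proportion of all triples $(d,r,n)$ that satisfy \eqref{eq:gerzon}.
We do not reach the predicted threshold $2r(d-r)$, and \eqref{eq:range} is empty for $r<d^{1-1/C}$.

Our passage from approximate to exact solutions echoes the work of Mixon and Parshall~\cite{mixon19} on small codes in real projective spaces.
They exploit the structure that an optimizer is forced to have, and they show that an approximate Positivstellensatz certificate is as good as an exact one once its residual is small relative to an a priori bound.
Their certificates prove that a semialgebraic set is empty, and we need the analogous principle for proving that one is nonempty.
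The Newton--Kantorovich theorem is such a principle, but it calls for a very accurate approximation, and we do not have one for large $d$.
Our approximations only have residuals whose \textit{spectral} norms are a small constant.

The next section fixes notation and defines approximate simplices.
Section~3 produces a random direction along which the residual of an approximate simplex shrinks to second order.
In Section~4, we apply this at the minimizer of a penalized residual to promote approximate simplices to tight simplices.
Section~5 builds approximate simplices from random subspaces, Section~6 deduces the main result, and Section~7 collects some open problems.
None of our proofs is computer assisted.

\section{Preliminaries}

Until Section~6, we fix $n\geq2$, $d\geq3$ and $1\leq r\leq d/2$, and we put
\[
\alpha:=\frac rd,\qquad
s:=r(1-\alpha),\qquad
\sigma:=\frac{n}{n-1}\cdot s,\qquad
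D:=\frac{d(d+1)}{2}-1,\qquad
m:=\frac{r(d-r)}{D}.
\]
We write $A\lesssim B$ or $A=O(B)$ if $|A|\leq\alpha^{-C}B$ for some absolute constant $C$.
Since $\alpha\leq1/2$, this notation also absorbs absolute constant factors.
A parameter is \textbf{sufficiently small} if it is at most $\alpha^C$ for a large enough absolute constant $C$.
Note that $d\lesssim s\leq\sigma\leq d$ and $\alpha/2\leq m\leq1$.

We let $\|\cdot\|$ denote the operator norm of a matrix or of a linear map between Euclidean spaces, while $\|\cdot\|_F$ and $\|\cdot\|_1$ denote the Frobenius and nuclear norms.
Let $\cH$ be the $D$-dimensional space of traceless symmetric $d\times d$ matrices with the Frobenius inner product.
We identify $W=(W_1,\ldots,W_n)\in\cH^n$ with the linear map $\R^n\to\cH$ given by $W\lambda:=\sum_i\lambda_iW_i$, and we define a norm on $\cH^n$ by
\[
\|W\|_\star:=\max\Big\{\max_{i\in[n]}\|W_i\|,~d^{-1/2}\|W\|\Big\}.
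\]
With $J$ the all-ones matrix, consider the compact sets
\[
\cG:=\{P-\alpha I:P=P^T=P^2,~\tr P=r\}\subseteq\cH,
\qquad
\cS:=\{Z\in\cH^n:Z^*Z=\sigma(I-\tfrac1nJ)\}.
\]
Then $\cG$ is a copy of $\Gr(r,d)$, and $\cS$ consists of the regular simplices centered at the origin whose vertices have squared norm $s$.
Every $X\in\cG$ has $\|X\|_F^2=s$, and the squared chordal distance between $X,X'\in\cG$ is $s-\langle X,X'\rangle$.
Expanding $\|\sum_iX_i\|_F^2\geq0$ gives \eqref{eq:simplex}, and it shows that the tight simplices are precisely the members of $\cS\cap\cG^n$.

Given $X=P-\alpha I\in\cG$, put $R:=2P-I$, and for symmetric $Y$, define
\[
\tau_XY:=PY(I-P)+(I-P)YP=\tfrac12(Y-RYR),
\qquad
\Delta_XY:=\tau_XY-mY.
\]
Then $\tau_X$ is the orthogonal projection onto the tangent space $\cT_X\subseteq\cH$ of $\cG$ at $X$, which has dimension $r(d-r)$.
Its kernel consists of the symmetric matrices that commute with $X$.
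The second formula for $\tau_X$ shows that it is a contraction in each of our three matrix norms, and that
\begin{equation}\label{eq:lipschitz}
\|\tau_X-\tau_{X'}\|\leq2\|X-X'\|,
\qquad
\|\tau_XY-\tau_{X'}Y\|_F\leq2\|X-X'\|_F\|Y\|.
\end{equation}
Since $\operatorname{SO}(d)$ acts irreducibly on $\cH$, a uniformly random $X\in\cG$ satisfies
\begin{equation}\label{eq:moments}
\E X=0,
\qquad
\E\langle X,Y\rangle^2=\frac sD\|Y\|_F^2\leq\frac1d\|Y\|_F^2,
\qquad
\E\Delta_XY=0
\qquad(Y\in\cH).
\end{equation}

Given $(Z,X)\in\cS\times\cG^n$, we abbreviate $\tau_i:=\tau_{X_i}$, $\Delta_i:=\Delta_{X_i}$ and $\cT_i:=\cT_{X_i}$.
Let $\Pi$ be the orthogonal projection onto $\cL:=\im Z$, and let $\Pi_i$ be the orthogonal projection onto $\cL\cap Z_i^\perp$.
We call $(Z,X)$ a \textbf{$\theta$-approximate simplex} if $\theta^{-2}\leq n\leq\theta^2d^2$ and the following hold, where the operators in (A3)--(A5) act on $\cH$:
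\begin{itemize}
\item[(A1)] $\|Z_i-X_i\|\leq\theta$ for every $i\in[n]$,
\item[(A2)] $\|Z\lambda\|\leq\theta n\|\lambda\|_\infty$ for every $\lambda\in\R^n$,
\item[(A3)] $\|\Pi_i\Delta_i\Pi_i\|\leq\theta$ for every $i\in[n]$,
\item[(A4)] $\|\frac1n\sum_i\Delta_i\|\leq\theta$,
\item[(A5)] $\|\frac1n\sum_i\Delta_i\Pi\Delta_i\|\leq\theta$.
\end{itemize}
The first condition bounds the residual.
The others say that the vertices and tangent spaces are spread out in the way that random ones would be.

We will verify these conditions using concentration of measure.
The following is obtained from the cited result for $\operatorname{SO}(d)^k$ by composing with the $2$-Lipschitz map $U\mapsto UX_0U^T$ in each coordinate.

\begin{prop}[Theorem~5.17 in~\cite{meckes19}]\label{prop:conc}
Let $X$ be uniformly distributed on $\cG^k$, and suppose $f\colon\cG^k\to\R$ is $L$-Lipschitz with respect to the metric $(\sum_i\|X_i-X_i'\|_F^2)^{1/2}$.
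Then
\[
\mathbf{P}\{|f(X)-\E f(X)|\geq u\}\leq2e^{-cdu^2/L^2}
\]
for every $u>0$, where $c>0$ is an absolute constant.
In particular, $\operatorname{Var}f(X)\lesssim L^2/d$.
\end{prop}

\begin{lem}\label{lem:net}
Let $K$ be a product of one or two origin-symmetric convex bodies, each of dimension at most $N$.
Suppose $f(X;a)$ is a seminorm in each component of $a$, and that for every $a\in K$, it is an $L$-Lipschitz function of $X\in\cG^k$ with mean at most $\mu$.
Then with probability at least $1-e^{-d}$,
\[
\sup_{a\in K}f(X;a)\lesssim\mu+L\sqrt{1+N/d}.
\]
\end{lem}

\begin{proof}
Each body has a $\frac14$-net of size at most $9^N$ in the norm that it defines.
The supremum is at most $(4/3)^2$ times the maximum over the product of these nets.
Now apply Proposition~\ref{prop:conc} and a union bound.
\end{proof}

\section{Descent along common tangents}

In this section, we move $Z$ and $X$ with the same velocity.
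The residual $Z-X$ is then stationary to first order, and its acceleration comes from the curvature of $\cS$ and $\cG$.
By drawing the velocity at random, we can aim the mean acceleration against the residual.
Random steps in the kernel of linearized constraints appear in the work of Lovett and Meka~\cite{lovett15} on discrepancy, and descent by second-order terms alone appears in the work of Subag~\cite{subag21} on spin glasses.

\begin{lem}\label{lem:descent}
Let $(Z,X)$ be a $\theta$-approximate simplex with $\theta$ sufficiently small.
Put $Y:=Z-X$, and suppose that $Y_i$ commutes with $X_i$ for every $i$ and that $\rho:=\max_i\|Y_i\|>0$.
Then there is a centered Gaussian vector $V\in\cH^n$ with covariance at most $2\id$, along with a smooth curve $(Z(t),X(t))$ in $\cS\times\cG^n$ through $(Z,X)$ for each realization of $V$, whose derivatives at $t=0$ satisfy the following:
\begin{itemize}
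\item[(a)] $Z'=X'=V$, and $Z''$ and $X''$ are quadratic in $V$.
\item[(b)] $\|\E(Z_i''-X_i'')+\frac{r}{2\rho}Y_i\|\lesssim\theta d$ for every $i\in[n]$.
\item[(c)] $\|\E Z''\|_\star\lesssim d$.
\end{itemize}
\end{lem}

\begin{proof}
First, we construct the curves.
Write $X_i=P_i-\alpha I$, and consider any $V\in\cH^n$ such that
\begin{equation}\label{eq:kernel}
V_i\in\cT_i\cap\cL^\perp\quad\text{for every }i\in[n],
\qquad
\sum_iV_i=0.
\end{equation}
Put $B:=\sigma^{-1}V^*V$ and $\Omega_i:=V_iP_i-P_iV_i$, and for small $t$, define
\[
Z(t):=Z(I-t^2B)^{1/2}+tV,
\qquad
X_i(t):=e^{t\Omega_i}X_ie^{-t\Omega_i}.
\]
Since $Z^*V=0$ and $BJ=JB=0$, we have $Z(t)^*Z(t)=Z^*Z$, and so $Z(t)\in\cS$.
Since $\Omega_i$ is skew-symmetric, we have $X_i(t)\in\cG$.
The identity $V_iP_i=(I-P_i)V_i$ gives $X_i'=V_i$ and
\begin{equation}\label{eq:accel}
Z_i''=-\frac1\sigma\sum_j\langle V_i,V_j\rangle Z_j,
\qquad
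X_i''=2(I-2P_i)V_i^2.
\end{equation}
As such, (a) holds whenever $V$ satisfies \eqref{eq:kernel}.

Next, we choose tangent vectors $\xi_i\in\cT_i$ without regard for the other constraints in \eqref{eq:kernel}.
Fix $i$.
Since $Y_i$ commutes with $P_i$, there are orthonormal bases $\{e_a\}$ of $\im P_i$ and $\{e_b\}$ of $\ker P_i$ that consist of eigenvectors of $Y_i$, say with eigenvalues $y_a$ and $y_b$.
Put
\[
c_{ab}:=1-\frac{r}{2\rho}\Big(\frac{y_a}{d-r}-\frac{y_b}{r}\Big)\in[0,2],
\qquad
\xi_i:=\sum_{a,b}\sqrt{c_{ab}}\,g_{ab}\,\frac{e_ae_b^T+e_be_a^T}{\sqrt2},
\]
where the $g_{ab}$ are independent standard Gaussians, drawn independently for each $i$.
Then $\xi_i$ has covariance at most $2\tau_i$.
The matrix
\[
A_i:=-\frac{\E\|\xi_i\|_F^2}{s}X_i-2(I-2P_i)\E\xi_i^2
\]
is diagonal in our basis, with entries
\[
\sum_bc_{ab}-\frac1r\sum_{a',b}c_{a'b}=-\frac{r}{2\rho}(y_a-\bar y_+),
\qquad
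\frac1{d-r}\sum_{a,b'}c_{ab'}-\sum_ac_{ab}=-\frac{r}{2\rho}(y_b-\bar y_-),
\]
where $\bar y_+$ and $\bar y_-$ are the averages of the $y_a$ and the $y_b$, respectively.
Since $\tr Y_i=0$ and $\|Z_i\|_F=\|X_i\|_F$, we have
\[
r\bar y_+=-(d-r)\bar y_-=\langle X_i,Y_i\rangle=-\tfrac12\|Y_i\|_F^2.
\]
Hence $|\bar y_\pm|\leq d\rho^2/(2r)$, and so (A1) gives
\begin{equation}\label{eq:ideal}
\Big\|A_i+\frac{r}{2\rho}Y_i\Big\|\leq\theta d.
\end{equation}

We will take $V$ to be the orthogonal projection of $\xi$ onto the subspace defined by \eqref{eq:kernel}, so that $V$ has covariance at most $2\id$.
To show that $V$ resembles $\xi$, we require two operator inequalities.
Let $\pi_i$ be the orthogonal projection onto $\cT_i\cap\cL^\perp$.
Then $\tau_i-\pi_i$ is the orthogonal projection onto $\tau_i\cL$, which equals $\im(\tau_i\Pi_i)$ since $\tau_iZ_i=0$.
By (A3), we have $\Pi_i\tau_i\Pi_i\succeq\frac m2\Pi_i$, and so every nonzero singular value of $\tau_i\Pi_i$ is at least $\sqrt{m/2}$.
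Thus,
\begin{equation}\label{eq:loss}
\tau_i-\pi_i\preceq\frac2m\,\tau_i\Pi_i\tau_i\preceq\frac2m\,\tau_i\Pi\tau_i.
\end{equation}
Now view $M:=\sum_i\pi_i$ as an operator on $\cL^\perp\subseteq\cH$.
Every unit-norm $T\in\cL^\perp$ satisfies $\Pi\tau_iT=\Pi\Delta_iT$, and so \eqref{eq:loss}, (A4) and (A5) give
\[
\langle T,MT\rangle
\geq\sum_i\Big(m+\langle T,\Delta_iT\rangle-\frac2m\|\Pi\Delta_iT\|_F^2\Big)
\geq n\Big(m-\theta-\frac{2\theta}{m}\Big)
\geq\frac{mn}{2}.
\]
In particular, $\|M^{-1}\|\lesssim1/n$.
Our projection is then given by
\[
V_i=\pi_i\xi_i-\pi_iM^{-1}\zeta,
\qquad
\zeta:=\sum_j\pi_j\xi_j.
\]

Write $\xi_i-V_i=H_1+H_2$ with $H_1:=(\tau_i-\pi_i)\xi_i$ and $H_2:=\pi_iM^{-1}\zeta$, and fix a unit vector $u\in\R^d$.
For a centered random $H\in\cH$, the quantity $\E\|Hu\|_2^2$ is a monotone linear function of the covariance of $H$, and it is at most $d$ when this covariance is $\id$.
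By \eqref{eq:loss} and the identity $\Pi=\sigma^{-1}ZZ^*$, the covariance of $H_1$ is at most $\frac{4}{m\sigma}\tau_iZZ^*\tau_i$.
The covariance of $\zeta$ is at most $2M$, and so that of $H_2$ is at most $2\|M^{-1}\|\id$.
Since $\|\tau_iZ_j\|\leq\|Z_j\|\leq2$, we obtain
\[
\E\|H_1u\|_2^2\leq\frac{4}{m\sigma}\sum_j\|(\tau_iZ_j)u\|_2^2\lesssim\frac nd\leq\theta^2d,
\qquad
\E\|H_2u\|_2^2\lesssim\frac dn\leq\theta^2d.
\]
Considering $\E\|\xi_iu\|_2^2\leq2d$, Cauchy--Schwarz gives $|\E\|V_iu\|_2^2-\E\|\xi_iu\|_2^2|\lesssim\theta d$.
Since $u$ was arbitrary,
\begin{equation}\label{eq:diag}
\|\E V_i^2-\E\xi_i^2\|\lesssim\theta d,
\qquad
\big|\E\|V_i\|_F^2-\E\|\xi_i\|_F^2\big|\lesssim\theta d^2.
\end{equation}

It remains to control the off-diagonal entries of $\Gamma:=\E V^*V$.
Let $N_j\preceq2\pi_j$ denote the covariance of $\pi_j\xi_j$.
For $i\neq j$, the cross-covariance of $V_i$ and $V_j$ is
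\[
-N_iM^{-1}\pi_j-\pi_iM^{-1}N_j+\pi_iM^{-1}\Big(\sum_lN_l\Big)M^{-1}\pi_j,
\]
which has operator norm at most $6\|M^{-1}\|$.
Its trace is $\Gamma_{ij}$, and so $|\Gamma_{ij}|\lesssim d^2/n$.
By (A2),
\begin{equation}\label{eq:offdiag}
\Big\|\frac1\sigma\sum_{j\neq i}\Gamma_{ij}Z_j\Big\|\lesssim\theta d.
\end{equation}
We also have $\Gamma_{ii}\leq2D$, $\|Z_i-X_i\|\leq\theta$ and $1/s-1/\sigma=1/(sn)$.
Combining these with \eqref{eq:accel}, \eqref{eq:diag} and \eqref{eq:offdiag} gives $\|\E(Z_i''-X_i'')-A_i\|\lesssim\theta d$, and so (b) follows from \eqref{eq:ideal}.
The same estimates give $\|\E Z_i''\|\lesssim d$.
Finally, $\lambda^T\Gamma\lambda=\E\|V\lambda\|_F^2\leq2D\|\lambda\|_2^2$, and so $\|\E Z''\|=\sigma^{-1}\|Z\Gamma\|\leq2D\sigma^{-1/2}\lesssim d^{3/2}$.
This proves (c).
\end{proof}

\section{Promoting approximate simplices}

Lemma~\ref{lem:descent} suggests that we minimize the residual, but the minimizer must remain an approximate simplex for the lemma to apply.
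We arrange this by adding a penalty for leaving the starting point.
The penalty is a Gaussian smoothing of $\|\cdot\|_\star$, a device that is familiar from online optimization~\cite{abernethy14}.

\begin{lem}[Promotion]\label{lem:promote}
If there exists a $\theta$-approximate simplex with $\theta$ sufficiently small, then $\cS\cap\cG^n\neq\emptyset$.
\end{lem}

\begin{proof}
Let $(Z^0,X^0)$ be a $\theta$-approximate simplex, and put $\epsilon:=\theta^{1/3}$.

We start with the penalty.
Let $G$ be a standard Gaussian vector in $\cH^n$, and put $w:=\E\|G\|_\star$.
Since $n\leq d^2$, the standard bounds for Gaussian matrices (see Sections~4.4 and~7.3 of~\cite{vershynin18}) give $\E\max_i\|G_i\|\lesssim\sqrt d$ and $\E\|G\|\leq\sqrt n+\sqrt D$.
Hence $w\lesssim\sqrt d$.
For $h>0$, the function
\[
\Psi_h(Z):=\E\|Z-Z^0+hG\|_\star
\]
is smooth and convex on $\cH^n$, and it is $1$-Lipschitz with respect to $\|\cdot\|_\star$.
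It is also $w$-Lipschitz in $h$, and so the heat equation gives $h\tr\nabla^2\Psi_h=\partial_h\Psi_h\leq w$.
Put $\Psi:=\Psi_{\epsilon/w}$.
Together with Jensen's inequality, this yields
\begin{equation}\label{eq:penalty}
\Psi(Z^0)=\epsilon,
\qquad
\Psi(Z)\geq\|Z-Z^0\|_\star,
\qquad
\tr\nabla^2\Psi\lesssim d/\epsilon.
\end{equation}

Select an even integer $p$ for which $(nd)^{1/p}\leq2$, and put $\Phi(Y):=(\sum_i\tr Y_i^p)^{1/p}$, so that
\[
\max_i\|Y_i\|\leq\Phi(Y)\leq2\max_i\|Y_i\|.
\]
By compactness, there exists $(Z,X)\in\cS\times\cG^n$ that minimizes
\[
F(Z,X):=\Phi(Z-X)+\epsilon^2\Psi(Z).
\]
Put $Y:=Z-X$ and $\rho:=\max_i\|Y_i\|$.
We will show that $\rho=0$.

First, we claim that $(Z,X)$ is a $\theta'$-approximate simplex for some $\theta\leq\theta'\lesssim\epsilon$.
Since $F(Z,X)\leq F(Z^0,X^0)\leq3\epsilon^3$, we have $\rho\leq3\epsilon^3$ and $\|Z-Z^0\|_\star\leq3\epsilon$.
This gives (A1) and (A2).
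It also gives $\|X_i-X_i^0\|\leq7\epsilon$, and so by \eqref{eq:lipschitz}, each $\Delta_i$ is within $14\epsilon$ of its initial value.
Next, let $Q_i$ be the orthogonal projection of $\R^n$ onto $\{\lambda:\sum_j\lambda_j=0,~\lambda_i=0\}$.
Then
\[
\Pi=\sigma^{-1}ZZ^*,
\qquad
\Pi_i=\sigma^{-1}ZQ_iZ^*.
\]
Since $\|Z\|=\|Z^0\|=\sqrt\sigma$ and $\|Z-Z^0\|\leq3\epsilon\sqrt d$, these projections are within $O(\epsilon)$ of their initial values.
The operators in (A3)--(A5) are averages of products of these contractions, and so the claim follows.

For the sake of contradiction, suppose $\rho>0$.
Then $\Phi$ is smooth near $Y$, and its gradient has components $U_i:=(Y_i/\Phi(Y))^{p-1}$.
By direct computation and H\"older's inequality,
\begin{equation}\label{eq:gradient}
\sum_i\langle U_i,Y_i\rangle=\Phi(Y)\geq\rho,
\qquad
\sum_i\|U_i\|_1\leq(nd)^{1/p}\leq2.
\end{equation}
The penalty does not depend on $X$, and so optimality in $X_i$ forces $\tau_iU_i=0$, that is, $U_i$ commutes with $X_i$.
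Since $p-1$ is odd, $Y_i$ is a polynomial in $U_i$, and so $Y_i$ also commutes with $X_i$.

We may therefore apply Lemma~\ref{lem:descent} with $\theta'$.
Along each of the resulting curves, $F$ has a minimum at $t=0$, and so $F''\geq0$ there.
Since $Z'-X'=0$, this reads
\[
0\leq\sum_i\langle U_i,Z_i''-X_i''\rangle+\epsilon^2\langle V,\nabla^2\Psi(Z)V\rangle+\epsilon^2\langle\nabla\Psi(Z),Z''\rangle.
\]
We take expectations.
By Lemma~\ref{lem:descent}(b) and \eqref{eq:gradient}, the first term has mean at most $-r/2+O(\epsilon d)$.
Since $\nabla^2\Psi\succeq0$ and $V$ has covariance at most $2\id$, the second term has mean at most $2\epsilon^2\tr\nabla^2\Psi\lesssim\epsilon d$ by \eqref{eq:penalty}.
The third has mean at most $\epsilon^2\|\E Z''\|_\star\lesssim\epsilon^2d$.
Overall, $\alpha d/2\lesssim\epsilon d$, which is false when $\theta$ is sufficiently small.
Thus, $Z=X\in\cS\cap\cG^n$.
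\end{proof}

\section{Approximate simplices from random subspaces}

In this section, we draw $X$ at random and obtain $Z$ by Gram--Schmidt orthogonalization.
Condition (A4) is a quantum expansion property in the sense of Hastings~\cite{hastings07}.
Our proof of it adapts the splitting into light and heavy parts due to Kahn and Szemer\'edi~\cite{friedman89}; see also~\cite{bilu06}.

\begin{lem}\label{lem:random}
If $\eta:=\sqrt n/d+1/\sqrt n$ is sufficiently small, then there exists a $\theta$-approximate simplex with $\theta\lesssim\sqrt\eta$.
\end{lem}

\begin{proof}
We will take $\theta\geq\eta$, which ensures $\theta^{-2}\leq n\leq\theta^2d^2$.
Put $\gamma:=\sqrt{1+n/d}$.
Since $\eta\geq2/\sqrt d$, we have
\[
\gamma/\sqrt d\lesssim\eta,
\qquad
\gamma/\sqrt n\lesssim\eta,
\qquad
\gamma^2/\sqrt n=\eta,
\qquad
n^{-1/4}\leq\sqrt\eta.
\]
Draw $X$ uniformly from $\cG^n$.
In what follows, we discard at most $10(n+d)$ events, each of probability at most $e^{-d}$.
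Since $n\leq d^2$ and $d\geq\eta^{-2}$, some outcome survives.

\smallskip
\noindent\textit{Step 1: The span of $X$.}
For $\lambda$ and $u$ in the Euclidean unit balls, $\|(X\lambda)u\|_2$ is $1$-Lipschitz in $X$, and its mean is at most $1$ by \eqref{eq:moments}.
Lemma~\ref{lem:net} then gives
\begin{equation}\label{eq:spread}
\|X\lambda\|\lesssim\gamma\|\lambda\|_2
\qquad(\lambda\in\R^n).
\end{equation}
For a unit vector $\lambda$, the function $\|X\lambda\|_F$ is $1$-Lipschitz with second moment $s$.
By Proposition~\ref{prop:conc}, it is within $O(\gamma)$ of $\sqrt s$ for every $\lambda$ in a $\frac14$-net of the sphere of size at most $9^n$.
The norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on this net, and so
\begin{equation}\label{eq:riesz}
\|X^*X-sI\|\lesssim\gamma\sqrt d\lesssim\eta s.
\end{equation}
In particular, $\frac s2I\preceq X^*X\preceq2sI$.
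Next, condition on $X_i$.
If $\lambda$ is a unit vector with $\lambda_i=0$, then $\|\tau_iX\lambda\|_F$ is $1$-Lipschitz with second moment $ms$.
The same net argument, combined with \eqref{eq:riesz}, gives
\begin{equation}\label{eq:tangent}
|\langle X\lambda,\Delta_iX\lambda\rangle|\lesssim\eta s\|\lambda\|_2^2
\qquad(i\in[n],~\lambda_i=0).
\end{equation}
Finally, \eqref{eq:spread} and \eqref{eq:riesz} provide a deterministic $\kappa\lesssim\gamma/\sqrt d\lesssim\eta$ such that
\begin{equation}\label{eq:kappa}
\|Y\|\leq\kappa\|Y\|_F
\qquad(Y\in\im X).
\end{equation}

\smallskip
\noindent\textit{Step 2: Conditions \textup{(A1)--(A3)}.}
Let $B_i$ be the orthogonal projection of $X_i$ onto the span of $X_1,\ldots,X_{i-1}$.
Condition on these $i-1$ matrices, and suppose that the inequality in \eqref{eq:kappa} holds on their span.
For $u$ and $v$ in the unit ball, we have $u^TB_iv=\langle X_i,Y\rangle$, where $Y$ is the projection of $uv^T$ onto this span.
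Moreover, $\|Y\|_F^2=u^TYv\leq\kappa\|Y\|_F$.
Thus $|u^TB_iv|$ is a $\kappa$-Lipschitz function of $X_i$ with mean at most $\kappa$, and Lemma~\ref{lem:net} gives $\|B_i\|\lesssim\kappa$.
Define
\[
W_i:=\sqrt\sigma\cdot\frac{X_i-B_i}{\|X_i-B_i\|_F},
\qquad
Z_i:=W_i-\frac1n\sum_jW_j.
\]
The $W_i$ are orthogonal with squared norm $\sigma$, and so $Z\in\cS$.
Also, $\cL\subseteq\im X$.

Since $\|X_i-B_i\|_F^2=s-\|B_i\|_F^2=s(1+O(\eta^2))$, we have $\|W_i-X_i\|\lesssim\eta$.
By \eqref{eq:kappa},
\[
\Big\|\frac1n\sum_jW_j\Big\|\leq\kappa\sqrt{\frac\sigma n}\lesssim\frac{\gamma}{\sqrt n}\lesssim\eta,
\qquad
\|Z\lambda\|\leq\kappa\sqrt{\sigma n}\,\|\lambda\|_\infty\lesssim\eta n\|\lambda\|_\infty,
\]
which gives (A1) and (A2).
For (A3), take a unit-norm $Y\in\cL\cap Z_i^\perp$ and write $Y=X\lambda$, so that $\|\lambda\|_2^2\leq2/s$.
By \eqref{eq:riesz},
\[
s|\lambda_i|\leq|\langle Y,X_i\rangle|+O(\eta\sqrt s)
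=|\langle Y,X_i-Z_i\rangle|+O(\eta\sqrt s)\lesssim\eta\sqrt s.
\]
As such, replacing $\lambda_i$ with $0$ changes $Y$ by $O(\eta)$ in Frobenius norm, and so \eqref{eq:tangent} gives $|\langle Y,\Delta_iY\rangle|\lesssim\eta$.

\smallskip
\noindent\textit{Step 3: Light and heavy parts.}
Put $\omega:=n^{1/4}/\sqrt d$ and
\[
\cK:=\{T\in\cH:\|T\|_F\leq1,~\|T\|\leq2\omega\}.
\]
Given a unit-norm $T\in\cH$, let $T^\sharp$ be the part of its spectral decomposition with eigenvalues larger than $\omega$ in absolute value.
Put $c:=\tr T^\sharp/d$ and $T^\flat:=T-T^\sharp+cI$.
Then
\begin{equation}\label{eq:split}
\operatorname{rank}T^\sharp\leq\frac{d}{\sqrt n},
\qquad
\|T^\sharp\|_1\leq\frac1\omega,
\qquad
\|cI\|_F\leq n^{-1/4},
\qquad
T^\flat\in\cK.
\end{equation}
For the last claim, note that $T^\flat$ is the traceless part of $T-T^\sharp$ and that $|c|\leq1/(\omega d)\leq\omega$.
By \eqref{eq:lipschitz}, the map $X_i\mapsto\Delta_iS$ is $4\omega$-Lipschitz for every $S\in\cK$.

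\smallskip
\noindent\textit{Step 4: Condition \textup{(A4)}.}
Put $\bar\Delta:=\frac1n\sum_i\Delta_i$.
For $S\in\cK$, the function $\|\bar\Delta S\|_F$ is $(4\omega/\sqrt n)$-Lipschitz in $X$, and its mean is at most $1/\sqrt n$ by \eqref{eq:moments}.
Applying Lemma~\ref{lem:net} with $N=D$ gives $\sup_{S\in\cK}\|\bar\Delta S\|_F\lesssim n^{-1/4}$.
Since $\bar\Delta$ is a self-adjoint contraction, it follows from \eqref{eq:split} that
\[
\langle T,\bar\Delta T\rangle=\langle T^\sharp,\bar\Delta T^\sharp\rangle+O(n^{-1/4}).
\]
Substituting $R=2X_i-(1-2\alpha)I$ in the definition of $\tau_i$ gives
\[
\Delta_iY=\big(2\alpha(1-\alpha)-m\big)Y+(1-2\alpha)(X_iY+YX_i)-2X_iYX_i.
\]
We have $|2\alpha(1-\alpha)-m|\lesssim1/d$, and $\|\frac1n\sum_iX_i\|\lesssim\eta$ by \eqref{eq:spread}.
It therefore suffices to show
\begin{equation}\label{eq:heavy}
\frac1n\sum_i\big|\tr(T^\sharp X_iT^\sharp X_i)\big|\lesssim n^{-1/4}.
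\end{equation}

For $l\in[d]$ and $U,V\in\R^{d\times l}$ of operator norm at most $1$, the function $(\frac1n\sum_i\|U^TX_iV\|_F^2)^{1/2}$ is $n^{-1/2}$-Lipschitz, and its mean is at most $l/\sqrt d$ by \eqref{eq:moments}.
By Lemma~\ref{lem:net} with $N=dl$, every orthogonal projection $Q$ of rank $l\leq d/\sqrt n$ satisfies
\begin{equation}\label{eq:smallset}
\frac1n\sum_i\|QX_iQ\|_F^2\lesssim\frac{l^2}{d}+\frac ln\lesssim\frac{l}{\sqrt n}.
\end{equation}
For $x>0$, let $Q_x$ be the spectral projection of $|T^\sharp|$ for the interval $(x,\infty)$, and let $l(x)$ be its rank.
Then $|T^\sharp|=\int_0^\infty Q_x\,dx$ and $\int_0^\infty2x\,l(x)\,dx=\|T^\sharp\|_F^2\leq1$.
Put $q(x,y):=\frac1n\sum_i\|Q_xX_iQ_y\|_F^2$.
For $x\leq y$, we have both $q(x,y)\leq l(y)$ and $q(x,y)\leq q(x,x)\lesssim l(x)/\sqrt n$, the latter by \eqref{eq:smallset}.
Expanding in an eigenbasis of $T^\sharp$ shows that the left-hand side of \eqref{eq:heavy} is at most
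\begin{align*}
\frac1n\sum_i\tr\big(|T^\sharp|X_i|T^\sharp|X_i\big)
&=2\iint_{0<x\leq y}q(x,y)\,dx\,dy\\
&\lesssim\int_0^\infty\!\!\int_x^{n^{1/4}x}\frac{l(x)}{\sqrt n}\,dy\,dx+\int_0^\infty\!\!\int_0^{n^{-1/4}y}l(y)\,dx\,dy
\leq n^{-1/4},
\end{align*}
as desired.

\smallskip
\noindent\textit{Step 5: Condition \textup{(A5)}.}
Consider the seminorm on symmetric matrices defined by
\[
g(T)^2:=\frac{1}{sn}\sum_{i,j}\langle X_j,\Delta_iT\rangle^2.
\]
Since $\cL\subseteq\im X$ and $X^*X\succeq\frac s2I$, we have $\frac1n\sum_i\|\Pi\Delta_iT\|_F^2\leq2g(T)^2$.
Since $g(I)=0$, it suffices to show that $g(T^\sharp)^2\lesssim\eta$ and $g(T^\flat)^2\lesssim\eta$.

By duality, \eqref{eq:spread} gives $\|X^*Y\|_2\lesssim\gamma\|Y\|_1$.
Considering $\|\Delta_iT^\sharp\|_1\leq2/\omega$, we obtain
\[
g(T^\sharp)^2\lesssim\frac{\gamma^2}{d\omega^2}=\frac{\gamma^2}{\sqrt n}=\eta.
\]

Now take $S\in\cK$.
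Since $\Delta_iX_i=-mX_i$, the terms with $i=j$ contribute at most $2/n$ to $g(S)^2$.
We decouple the remaining terms.
Label the members of $[n]$ with distinct vectors in $\mathbf{F}_2^k$, where $k:=\lceil\log_2n\rceil$.
Each of the $2^{k+1}\leq4n$ affine functions $\mathbf{F}_2^k\to\mathbf{F}_2$ has a zero set $A\subseteq[n]$, and for any $i\neq j$, exactly a quarter of these functions have $i\in A$ and $j\notin A$.
Thus, $g(S)^2\leq2/n+4\max_Ag_A(S)^2$, where
\[
g_A(S)^2:=\frac1{sn}\sum_{i\in A}\sum_{j\notin A}\langle X_j,\Delta_iS\rangle^2.
\]
Fix $A$ and condition on $\{X_j\}_{j\notin A}$.
By \eqref{eq:riesz}, we may suppose that the Gram matrix of these is at most $2sI$.
Then $g_A(S)$ is $O(\omega/\sqrt n)$-Lipschitz in $\{X_i\}_{i\in A}$.
By \eqref{eq:lipschitz} and \eqref{eq:moments}, each $\langle X_j,\Delta_iS\rangle=\langle\Delta_iX_j,S\rangle$ is a centered $2$-Lipschitz function of $X_i$, and so its second moment is $O(1/d)$ by Proposition~\ref{prop:conc}.
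Hence $\E g_A(S)\lesssim\sqrt n/d$, and Lemma~\ref{lem:net} gives
\[
\sup_{S\in\cK}g_A(S)\lesssim\frac{\sqrt n}{d}+\omega\sqrt{\frac dn}\lesssim\sqrt\eta.
\]
This bounds $g(T^\flat)$ and completes the proof.
\end{proof}

\section{The optimal \texorpdfstring{$n$-codes}{n-codes} for \texorpdfstring{$\Gr(r,d)$}{Gr(r,d)}}

In this section we allow any $1\leq r<d$ and prove our main result.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ for which the following holds.
Put $\alpha:=\min\{r,d-r\}/d$, and suppose
\[
\alpha^{-C}\leq n\leq\alpha^Cd^2.
\]
Then $\Gr(r,d)$ contains a tight simplex of $n$ points.
Consequently, an $n$-code $\mathcal{C}$ for $\Gr(r,d)$ is optimal if and only if it is a tight simplex, in which case
\[
\delta(\mathcal{C})^2=\frac{r(d-r)}{d}\cdot\frac{n}{n-1}.
\]
The same conclusions hold for $r$-dimensional subspaces of $\mathbf{C}^d$.
\end{thm}

\begin{proof}
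Taking orthogonal complements preserves chordal distance, and so we may assume $r\leq d/2$.
Our hypothesis gives $\eta=\sqrt n/d+1/\sqrt n\leq2\alpha^{C/2}$.
Provided $C$ is large enough, Lemma~\ref{lem:random} produces a $\theta$-approximate simplex with $\theta\lesssim\alpha^{C/4}$, where the implied exponent does not depend on $C$.
After increasing $C$ if necessary, Lemma~\ref{lem:promote} delivers a member of $\cS\cap\cG^n$, that is, a tight simplex.
The description of the optimal codes then follows from \eqref{eq:simplex}.
The proof of \eqref{eq:simplex} applies equally to Hermitian projections, and so the same real projection matrices attain the bound over $\mathbf{C}$.
\end{proof}

In particular, for $\epsilon d\leq r\leq(1-\epsilon)d$, we may take $n_0=\epsilon^{-C}$ and $c=\epsilon^C$ to obtain the statement in the abstract.
By \eqref{eq:gerzon}, the upper limit $cd^2$ can only be improved by a constant factor.

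\section{Discussion}

In this paper, we established that the simplex bound is attained for every $n$ between a constant and a constant multiple of $d^2$ when the subspaces have proportional dimension.
We made no attempt to optimize the exponent $C$.
The natural next goal is the threshold $(2-o(1))r(d-r)$ suggested by the parameter count in~\cite{cohn16}.
Both halves of our argument stop short of it.
Near the threshold, independent random subspaces are no longer close to a simplex, and the constraints \eqref{eq:kernel} remove too much of the tangent space.
In fact, \eqref{eq:kernel} imposes $\langle V_i,Z_j\rangle=0$ for every ordered pair, while tangency to $\cS$ only constrains $\langle V_i,Z_j\rangle+\langle Z_i,V_j\rangle$.
This already costs a factor of $2$.

A second goal is to treat subspaces of small dimension.
Do tight simplices exist whenever $r_0\leq r\leq d/2$ and $Cd/r\leq n\leq crd$, for absolute constants $r_0$, $C$ and $c$?
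Our powers of $\alpha$ arise in part because the spectral norm gives equal weight to a subspace and to its much larger complement.
A norm that treats the two blocks differently might remove some of this loss.

Finally, Cohn, Kumar and Minton~\cite{cohn16} observed the same abundance of tight simplices among lines in quaternionic space, and they raised the problem of proving their existence in all dimensions.
An analogue of Lemma~\ref{lem:promote} may well hold in that setting.
However, the angles between random lines do not concentrate at the relevant scale, and so one would need a different source of approximate simplices.

\end{document}
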